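# A short proof of the shape theorem for catalytic branching random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bulinskaya determined the almost sure propagation front of a supercritical branching random walk on $\mathbb Z^d$ with finitely many catalysts. We give a short, self-contained proof based on two supermartingales and the strong law of large numbers. One argument covers every finite catalyst set, every starting point and all offspring laws with finite mean. It also shows that the rescaled population fills the region inside the front, and that the jumps need exponential moments only near the origin.

## 1. The theorem

### The model

Let $S$ be an irreducible continuous-time random walk on $\mathbb Z^d$ that jumps by $z\ne0$ at rate $a(z)$, where $q=\sum_z a(z)\in(0,\infty)$. Except in Section 5, assume that
$$H(r)=\sum_z a(z)\,(e^{r\cdot z}-1)$$
is finite for all $r\in\mathbb R^d$.

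Let $W\subset\mathbb Z^d$ be a finite set of catalysts. Particles move independently like $S$. In addition, a particle at $w\in W$ is replaced at rate $b(w)\ge0$ by a random number $\xi_w\ge 0$ of particles at $w$, where $m_w=\mathsf E\xi_w<\infty$. Put $b=0$ off $W$. This is the model of [5]. In its notation, $b(w_k)=\alpha_k\beta_k$, and its condition $\beta_k=q/(1-\alpha_k)$ reads $\beta_k=q+b(w_k)$.

Under $\mathsf P_x$ the process starts with one particle at $x$; we use the same symbol for the walk. Write $N(t)$ for the set of particles at time $t$, $X_v(t)$ for their positions, and $(\mathcal F_t)$ for the natural filtration. Let $\mathcal I$ be the event that $W$ is occupied at arbitrarily large times.

Let $\tau=\inf\{t\ge0:S_t\in W\}$. For $\lambda\ge0$ and $w,w'\in W$, put
$$D_{ww'}(\lambda)=\frac{b(w)m_w\mathbf 1_{\{w=w'\}}+\sum_z a(z)\,\mathsf E_{w+z}\big[e^{-\lambda\tau};\ \tau<\infty,\ S_\tau=w'\big]}{\lambda+q+b(w)}.$$
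This is the irreducible matrix $D(\lambda)$ of [5]. As there, we assume that the process is *supercritical*, meaning that the Perron root of $D(0)$ exceeds $1$. The *Malthusian parameter* $\nu>0$ is the number for which $D(\nu)$ has Perron root $1$. Define
$$\mathcal R=\{r:H(r)=\nu\},\qquad g(y)=\max_{r\in\mathcal R}r\cdot y,\qquad K=\{y:g(y)\le\nu\}.$$
Lemma 1 below shows that the maximum exists and that the convex set $K$ is compact.

**Theorem.** *Let $x\in\mathbb Z^d$.*

**(a)** *$\mathsf P_x$-almost surely, for every $\varepsilon>0$ and all large $t$, every $v\in N(t)$ satisfies $g(X_v(t)/t)\le\nu+\varepsilon$.*

**(b)** *We have $\mathsf P_x(\mathcal I)>0$, and $\mathsf P_x$-almost surely on $\mathcal I$,*
$$\lim_{t\to\infty}\ \sup_{y\in K}\ \min_{v\in N(t)}\Big|\frac{X_v(t)}t-y\Big|=0.$$

Thus, almost surely on $\mathcal I$, the set $\{X_v(t)/t:v\in N(t)\}$ converges to $K$ in Hausdorff distance.

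This contains the main theorem of [5] at full strength. (We follow the numbering of the arXiv version.) The sets used there are $\mathcal O_\varepsilon=\{g>\nu+\varepsilon\}$, $\mathcal Q_\varepsilon=\{g<\nu-\varepsilon\}$ and the front $\mathcal P=\{g=\nu\}$.

- Theorem 1 of [5] first asserts that eventually no rescaled particle lies in $\mathcal O_\varepsilon$. This is (a).
- It also asserts that on $\mathcal I$, at all large times, some rescaled particle lies outside $\mathcal Q_\varepsilon$. This follows from (b) at any $y\in\mathcal P$, since $g$ is continuous.
- Theorem 2 of [5] asserts that on $\mathcal I$ each $y\in\mathcal P$ is the limit of $X_{v(t)}(t)/t$ for suitable $v(t)\in N(t)$. By (b), we may take the particle nearest to $ty$.
- Theorem 3 of [5], a parametrisation of $\mathcal P$, is Lemma 1(iii).

### Earlier proofs

Carmona and Hu [7] found the speed of the rightmost particle on $\mathbb Z$, in discrete time. Their upper bound uses the many-to-one formula and renewal theory. Their lower bound uses a many-to-two formula, an $L^2$-bounded martingale, renewal asymptotics, a large deviation theorem for paths, and a separate coupling for offspring laws of infinite variance.

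Bulinskaya [5] extended this scheme to $\mathbb Z^d$ in continuous time. Her proof uses systems of renewal equations, path large deviations and the coupling. It takes the growth of the local population from the limit theorems of [3, 4]. She later obtained the fluctuations of the front under an $L\log L$ condition, again by renewal theory [6].

There are analogous results for Brownian particles. Bocharov and Harris [2] use the joint law of Brownian motion and its local time, and Shiozawa [10] uses asymptotics of symmetric Feynman–Kac semigroups. For the theorem considered here, the only earlier proof I know is that of [5].

### What is new

The contribution is the proof, which makes three replacements.

1. **Upper bound.** Adding a multiple of the eigenfunction to a sum of exponentials gives a supermartingale. It controls all directions and all real times at once, with no renewal equation.
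2. **Local growth.** We need growth only at rates below $\nu$, along one arithmetic progression of times, and with positive probability. A bounded supermartingale gives this from first moments. Second moments, coupling and limit theorems for the population are not needed.
3. **Escape from the catalysts.** A tilted walk spends a finite total time in $W$. This replaces the large deviation theorem for paths confined to a half-space.

The filling of $K$ and the extension in Section 5 are by-products.

Several ideas are borrowed. The strategy of first multiplying and then travelling comes from [2, 5, 7], and the eigenfunction appears in [7]. Bounding extreme particles by exponential sums is classical [1, 9]. The supermartingale in Lemma 2 is a variant of Heyde's martingale [8], and the tilting is Cramér's.

We use only textbook tools: the Perron–Frobenius theorem, Lagrange multipliers, the strong law of large numbers, the Borel–Cantelli lemma, the maximal inequality and convergence theorem for nonnegative supermartingales, and Lévy's zero–one law.

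## 2. Preliminaries

### Geometry

**Lemma 1.**

(i) *The set $\mathcal R$ is compact. The function $g$ is continuous, convex and positively homogeneous, and $g(y)\ge c_0|y|$ for some $c_0>0$.*

(ii) *We have $\nabla H\neq0$ on $\mathcal R$. For each $y\ne0$ there are $r\in\mathcal R$ and $\sigma\in(0,g(y)/\nu]$ such that $r\cdot y=g(y)$ and $y=\sigma\nabla H(r)$.*

(iii) *$\{g=\nu\}=\{\nu\nabla H(r)/(r\cdot\nabla H(r)):r\in\mathcal R\}$.*

*Proof.* The function $H$ is smooth and convex, with $H(0)=0$. By irreducibility, for each $u\ne0$ there is $z$ with $a(z)>0$ and $u\cdot z>0$. Hence $H(tu)\to\infty$ as $t\to\infty$. So $C=\{H\le\nu\}$ is a closed convex neighbourhood of $0$ containing no ray from $0$, and is therefore compact. Since $\partial C\subset\mathcal R\subset C$, we have $g(y)=\max_{r\in C}r\cdot y$. This gives (i).

For $r\in\mathcal R$, convexity gives $r\cdot\nabla H(r)\ge H(r)-H(0)\ge\nu$, so $\nabla H(r)\ne0$. If $r$ maximises $r\cdot y$ on $\mathcal R$, Lagrange's rule gives $y=\sigma\nabla H(r)$. Then $\sigma=g(y)/(r\cdot\nabla H(r))$. This proves (ii) and the inclusion "$\subset$" in (iii).

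Finally, convexity gives $(r'-r)\cdot\nabla H(r)\le0$ for $r,r'\in\mathcal R$. So $g(\nabla H(r))=r\cdot\nabla H(r)$, which proves "$\supset$". ∎

### First moments

Let $M_t(x,y)$ be the $\mathsf P_x$-expected number of particles at $y$ at time $t$. Put $V(w)=b(w)(m_w-1)$ on $W$ and $V=0$ elsewhere, and define
$$Af(x)=\sum_z a(z)\big(f(x+z)-f(x)\big)+V(x)f(x).$$

We recall why $M_t=e^{tA}$. Give every particle a clock of rate $\kappa=q+\max b$. When it rings, the particle jumps, branches or does nothing, with the appropriate probabilities. The mean matrix of one such step is $B=\mathrm{Id}+A/\kappa$, which is nonnegative and has bounded row sums. Counting particles by the number of rings along their ancestral line gives
$$M_t=e^{-\kappa t}\sum_{n\ge0}\frac{(\kappa t)^n}{n!}B^n=e^{tA}.\tag{1}$$

Likewise, the expected number of rings up to time $t$ is $\sum_n\mathsf P(\mathrm{Poisson}(\kappa t)>n)\,B^n\mathbf 1(x)<\infty$. So the process does not explode, and we take its paths to be right-continuous and piecewise constant.

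By (1) and irreducibility, $M_t(x,y)>0$ for $t>0$. Since $B$ is nonnegative, (1) also shows that for $\lambda\geq 0$ and any $f\ge0$, bounded or not,
$$Af\le\lambda f\quad\Longrightarrow\quad M_tf\le e^{\lambda t}f.\tag{2}$$
The same implication holds with equalities.

### The eigenfunction

Let $\psi:W\to(0,\infty)$ be a Perron vector, so that $D(\nu)\psi=\psi$. Set
$$\varphi(x)=\mathsf E_x\big[e^{-\nu\tau}\psi(S_\tau);\ \tau<\infty\big].$$
This function is bounded, strictly positive, and equal to $\psi$ on $W$. For $x\notin W$, conditioning on the first jump gives
$$(\nu+q)\varphi(x)=\sum_za(z)\varphi(x+z).$$
For $w\in W$, the equation $D(\nu)\psi=\psi$ reads
$$(\nu+q+b(w))\varphi(w)=b(w)m_w\varphi(w)+\sum_za(z)\varphi(w+z).$$
Together these say that
$$A\varphi=\nu\varphi.\tag{3}$$

## 3. Proof of (a)

Fix $\varepsilon\in(0,1)$. Let $F\subset\mathcal R$ be a finite $c_0\varepsilon$-net of $\mathcal R$, and put $f(x)=\sum_{r\in F}e^{r\cdot x}$. Then
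$$f\ge e^{(1-\varepsilon)g}\qquad\text{and}\qquad Af=(\nu+V)f.$$

Since $V$ has finite support and $\varphi>0$, there is a constant $J>0$ with $Vf\le\varepsilon J\varphi$. By (3), the function $h=f+J\varphi$ satisfies
$$Ah=\nu h+Vf\le(\nu+\varepsilon)h.$$
By (2) and the branching property,
$$U_t=e^{-(\nu+\varepsilon)t}\sum_{v\in N(t)}h(X_v(t))$$
is a nonnegative right-continuous supermartingale. So $U^*=\sup_tU_t$ is almost surely finite. For all $t\geq 0$ and all $v\in N(t)$,
$$(1-\varepsilon)\,g(X_v(t))\le\log h(X_v(t))\le(\nu+\varepsilon)t+\log U^*.$$
Divide by $t$, let $t\to\infty$, and then let $\varepsilon\downarrow0$ along a sequence. ∎

## 4. Proof of (b)

**Lemma 2 (growth).** *Let $x\in\mathbb Z^d$ and $0<\lambda<\nu$. There is $T>0$ such that the number $Z_k$ of particles at $x$ at time $kT$ satisfies*
$$\mathsf P_x\Big(\liminf_{k\to\infty}e^{-\lambda kT}Z_k>0\Big)>0.$$

*Proof.* We first claim that $M_T(x,x)>e^{\lambda T}$ for some $T>0$. If not, then for each $w\in W$,
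$$M_s(x,w)\le \frac{M_{s+1}(x,x)}{M_1(w,x)}=O(e^{\lambda s}).$$
Using (3), then (1) with $A\mathbf 1=V$, we would get
$$\frac{e^{\nu t}\varphi(x)}{\sup\varphi}=\frac{M_t\varphi(x)}{\sup\varphi}\le M_t\mathbf 1(x)=1+\int_0^t\sum_{w\in W}M_s(x,w)V(w)\,ds=O(e^{\lambda t}).$$
This is impossible, so the claim holds.

Fix such a $T$ and put $\theta=e^{\lambda T}$, so that $1<\theta<\mathsf E_xZ_1$. Comparing right derivatives at $s=0$, we find $\delta>0$ with
$$\mathsf E_xe^{-sZ_1}\le e^{-\theta s}\qquad(0\le s\le\delta).$$
Given $\mathcal F_{kT}$, the variable $Z_{k+1}$ is at least a sum of $Z_k$ independent copies of $Z_1$. Hence $Y_k=\exp(-\delta\theta^{-k}Z_k)$ satisfies
$$\mathsf E_x[Y_{k+1}\mid\mathcal F_{kT}]\le\big(\mathsf E_xe^{-\delta\theta^{-k-1}Z_1}\big)^{Z_k}\le Y_k.$$
So $Y_k$ converges almost surely to a limit $Y_\infty$ with $\mathsf E_xY_\infty\le Y_0=e^{-\delta}<1$. The event $\{Y_\infty<1\}$ therefore has positive probability. On it, $\theta^{-k}Z_k$ has a limit in $(0,\infty]$. ∎

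Applied at $w\in W$, the lemma gives $\mathsf P_w(\mathcal I)>0$. Since $M_1(x,w)>0$, it follows that $\mathsf P_x(\mathcal I)>0$ for every $x$.

**Lemma 3 (escape).** *Fix $x\in\mathbb Z^d$, $r\in\mathcal R$ and $\eta,L>0$. Let $p(s)$ be the $\mathsf P_x$-probability that, at every time in $[s,s+L]$, some particle is within distance $\eta s$ of $s\nabla H(r)$. There is $c>0$ such that, for all large $s$,*
$$p(s)\ge c\,\exp\big\{s\big(\nu-r\cdot\nabla H(r)-\eta|r|\big)\big\}.$$

*Proof.* Follow the initial particle, passing to the first child at each branching. This line of descent moves like $S$, and is killed at $w\in W$ at rate $b(w)\mathsf P(\xi_w=0)\le b(w)$. Put
$$\Lambda_t=\int_0^tb(S_u)\,du,\qquad E_s=\big\{|S_u-s\nabla H(r)|\le\eta s\ \text{ for all }u\in[s,s+L]\big\}.$$

Let $\widetilde{\mathsf P}_x$ be the law of the walk with jump rates $a(z)e^{r\cdot z}$. Its total jump rate is $q+\nu$. So on paths up to time $t$ it has density $e^{r\cdot(S_t-x)-\nu t}$ with respect to $\mathsf P_x$. Therefore
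$$\begin{aligned}
p(s)\ge\mathsf E_x\big[e^{-\Lambda_{s+L}};E_s\big]
&=\widetilde{\mathsf E}_x\big[e^{\nu(s+L)-r\cdot(S_{s+L}-x)-\Lambda_{s+L}};E_s\big]\\
&\ge e^{r\cdot x}\,e^{s(\nu-r\cdot\nabla H(r)-\eta|r|)}\ \widetilde{\mathsf E}_x\big[e^{-\Lambda_\infty};E_s\big].
\end{aligned}\tag{4}$$

Under $\widetilde{\mathsf P}_x$, the strong law gives $S_t/t\to\nabla H(r)\ne0$ almost surely. Hence $\widetilde{\mathsf P}_x(E_s)\to1$. Also $\Lambda_\infty<\infty$ almost surely, because the walk eventually leaves $W$ for good. The last expectation in (4) thus tends to $\widetilde{\mathsf E}_xe^{-\Lambda_\infty}>0$. ∎

We now prove the limit in (b). Fix $y$ with $0<g(y)<\nu$. By Lemma 1, there are $r\in\mathcal R$ and $\sigma\in(0,1)$ with
$$y=\sigma\nabla H(r),\qquad r\cdot y=g(y).$$
Take any $\eta>0$ with $g(y)+\eta|r|<\nu$, and choose $\lambda$ with $g(y)+\eta|r|<\lambda<\nu$. With $\min\varnothing=\infty$, define the event
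$$G=\Big\{\limsup_{t\to\infty}\ \frac1t\min_{v\in N(t)}|X_v(t)-ty|\le\eta\Big\}.$$

**Step 1: $\mathsf P_x(G)>0$ for every $x$.** Take $T$ and $Z_k$ from Lemma 2, and set $L=T/(1-\sigma)$, so that $kL=kT+k\sigma L$.

Call a particle at $x$ at time $kT$ *successful* if, at every time in $[kL,(k+1)L]$, it or one of its descendants is within distance $\eta k\sigma L$ of $kLy$. Given $\mathcal F_{kT}$, the $Z_k$ particles succeed independently, each with probability $p_k=p(k\sigma L)$. Hence
$$\mathsf P_x\big(Z_kp_k\ge k\text{ and none of the $Z_k$ particles succeeds}\big)\le e^{-k}.$$
By Borel–Cantelli, almost surely only finitely many of these events occur.

By Lemma 3, and since $\lambda<\nu$ and $\sigma<1$, for large $k$ we have
$$e^{\lambda kT}p_k\ge c\,e^{kL[(1-\sigma)\lambda+\sigma\nu-g(y)-\sigma\eta|r|]}\ge c\,e^{kL[\lambda-g(y)-\eta|r|]}.$$
The right side grows exponentially in $k$. So Lemma 2 shows that, with positive probability, $Z_kp_k\ge k$ for all large $k$.

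Almost surely on that event, some particle succeeds for every large $k$. Then at each time $t\in[kL,(k+1)L]$ there is a particle within distance $\eta t+L|y|$ of $ty$. So $G$ occurs.

**Step 2: $G$ occurs almost surely on $\mathcal I$.** Since $W$ is finite, Step 1 gives $\pi:=\min_{w\in W}\mathsf P_w(G)>0$.

Suppose that the process descending from one particle alive at time $s$ satisfies $G$, with its time counted from $s$. Then the whole process satisfies $G$, because the time shift moves the target $ty$ only by the fixed vector $sy$. By the branching property,
$$\mathsf P_x(G\mid\mathcal F_s)\ge\pi\quad\text{almost surely on }\{W\text{ is occupied at time }s\}.$$

On $\mathcal I$, the set $W$ is occupied at arbitrarily large rational times, since paths are right-continuous and piecewise constant. By Lévy's zero–one law, $\mathsf P_x(G\mid\mathcal F_s)\to\mathbf 1_G$ almost surely as $s\to\infty$ through the rationals. Hence $\mathbf 1_G\ge\pi>0$ almost surely on $\mathcal I$.

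**Step 3: uniformity.** Let $\eta\downarrow0$ along a sequence. Let $y$ range over a countable dense subset of $\{0<g<\nu\}$, which is then also dense in $K$. Almost surely on $\mathcal I$, the functions
$$y\longmapsto\min_{v\in N(t)}|X_v(t)/t-y|$$
tend to $0$ at every point of this subset. They are $1$-Lipschitz and $K$ is compact, so they tend to $0$ uniformly on $K$. This completes the proof of the Theorem. ∎

## 5. Exponential moments near the origin suffice

In [5], $H$ is assumed finite everywhere. In [7], the analogue of the equation $H(r)=\nu$ is assumed to have a root in the interior of the domain of finiteness. Neither assumption is needed.

**Proposition.** *Assume only that $H$ is finite in a neighbourhood of $0$. Then the Theorem holds with $g(y)=\max\{r\cdot y:H(r)\le\nu\}$ and $K=\{g\le\nu\}$.*

*Proof.* The set $C=\{H\le\nu\}$ is closed by Fatou's lemma. As in Lemma 1, it is a compact convex neighbourhood of $0$, so $g$ has the properties in Lemma 1(i). Formulas (1)–(3) and Lemma 2 do not involve $H$.

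For (a), take $F$ to be a $c_0\varepsilon$-net of $C$. Then $Af\le(\nu+V)f$, which is all that Section 3 needs.

For (b), define
$$H_n(r)=\sum_{|z|\le n}a(z)e^{r\cdot z}-q.$$
These functions are smooth and convex, satisfy $H_n(0)\le0$, and increase to $H$. For large $n$, the jumps of length at most $n$ already give an irreducible walk. The sets $C_n=\{H_n\le\nu\}$ are then compact and decrease to $C$. Consequently $g_n(y)=\max_{r\in C_n}r\cdot y$ decreases to $g(y)$.

Given $y$ with $0<g(y)<\nu$, fix a large $n$ with $g_n(y)<\nu$. The proof of Lemma 1(ii) gives $r$ and $\sigma\in(0,1)$ with
$$H_n(r)=\nu,\qquad y=\sigma\nabla H_n(r),\qquad r\cdot y=g_n(y).$$

In Lemma 3, use the tilted rates $a(z)e^{r\cdot z}\mathbf 1_{\{|z|\le n\}}$. Their sum is again $q+\nu$, and the drift is $\nabla H_n(r)\neq0$. The density is now $e^{r\cdot(S_t-x)-\nu t}$ times the indicator that no jump longer than $n$ has occurred. So the equality in (4) becomes "$\ge$", and Lemma 3 holds with $\nabla H_n(r)$ in place of $\nabla H(r)$.

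Steps 1 and 2 now apply with $g_n(y)$ in place of $g(y)$, and Step 3 is unchanged. ∎
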